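\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\ac}{\mathrm{ac}\,}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\para}[1]{\par\vspace{0.4cm}\noindent\textbf{#1}}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent\emph{Proof.} }

\begin{document}

\title{\textbf{The smallest poles of Igusa's $p$-adic zeta functions by slicing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segers found all real parts of poles of Igusa's $p$-adic zeta
functions below $-1/2$ in two variables and below $-1$ in three
variables. We give a short proof of his theorem. First we bound the
poles in terms of weights of the variables, by cutting the domain
into hyperplane slices and applying Taylor's formula on each slice.
Then we choose the weights. No residue is calculated and no
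resolution process is analysed. The same proof works in every
dimension $n \geq 2$: the real parts below $-(n-1)/2$ are exactly the
numbers $-(n-1)/2-1/i$ with $i \in \mathbb{Z}_{>1}$.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Throughout, $K$ is a finite extension of
$\mathbb{Q}_p$, with valuation ring $R$, maximal ideal $P=\pi R$ and
a residue field of $q$ elements. For $z \in K^{\times}$ we write
$|z|=q^{-\ord z}$ and $\ac z = z\pi^{-\ord z}$. We fix a character
$\chi : R^{\times} \to \mathbb{C}^{\times}$ of finite order and an
integer $e_0 \geq 1$ such that $\chi$ is trivial on $1+P^{e_0}$. We
put $\chi(\ac 0)=0$.

\para{(1.2)} To a $K$-analytic function $f$ on a compact open set
$X \subset K^n$ one attaches Igusa's zeta function
\[
Z_{f,\chi}(s)=\int_X \chi(\ac f(x))\,|f(x)|^s\,|dx|,
\qquad \mathrm{Re}(s)>0.
\]
Here $|dx|$ is the Haar measure that gives $R^n$ volume one. By a
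theorem of Igusa, $Z_{f,\chi}(s)$ is rational in $t=q^{-s}$. Let
$\mathcal{P}_{n,\chi}^K$ be the set of real parts of its poles, as
$X$ and $f$ vary. We drop $\chi$ from the notation when it is
trivial.

\para{(1.3)} We will show that, for every $n \geq 2$,
\begin{equation}\label{main}
\mathcal{P}_n^K \cap \left]-\infty,-\frac{n-1}{2}\right[ \; = \;
\left\{ \left. -\frac{n-1}{2}-\frac{1}{i} \,\right|\, i \in
\mathbb{Z}_{>1} \right\}.
\end{equation}
For $n=2$ and $n=3$ this is the main result of Segers
\cite[Theorems 4.1.7 and 4.2.0]{Se1}. Theorem 4.0 below also contains
his additional assertions on germs and on characters. For $n \geq 4$,
the equality is stated as an expectation in \cite[(1.4)]{Se1}, and we
know of no earlier proof.

\para{(1.4)} The proof in \cite{Se1} rests on a formula for the
contribution of an exceptional divisor to a residue. This
contribution is shown to vanish for certain configurations. The
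analysis of resolutions of curves and surfaces by Segers and Veys
\cite{SV} shows that these configurations suffice, and a
Thom--Sebastiani theorem deals with double points of surfaces. The
version with a character needs further calculations with character
sums, for which \cite{Se1} refers to its author's thesis.

In a later paper \cite{Se2}, Segers proved in an elementary way that
no pole has real part below $-n/2$. Taylor's formula makes numbers of
solutions of congruences divisible by high powers of $q$, and such
divisibility excludes small poles. That paper is the closest to ours
in method. Lemmas 2.3 and 2.4 are variants of its two steps; see also
\cite{Re} for the $p$-adic view of small poles. However, the bound
$-n/2$ says nothing about the interval $[-n/2,-(n-1)/2[$, in which
all the numbers in (\ref{main}) lie.

\para{(1.5)} Our new step is to apply the Taylor argument in only
$n-1$ of the variables. We cut a neighbourhood of a point into
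weighted shells, and the shells into hyperplane slices. The integral
over a slice is a locally constant function of the slice, uniformly
over all the rescaled shells. Integration over the last variable
therefore costs only a bounded power of $q$. For a germ of
multiplicity $\mu$, this bounds the real parts other than $-1$ from
below by $-\max\{n/\mu,(n-1)/2\}$. In particular it settles at once
the surfaces of multiplicity at least $3$, the hardest case in
\cite{Se1}. Of resolution of singularities we use only the existence.

The other ingredients have known sources, although we prove them
here. Lemma 2.5 adapts the argument by which Igusa shows that
$Z_{f,\chi}$ vanishes for characters of large conductor
\cite[Theorem 8.4.1]{Ig2}. For polynomials, Proposition 3.3 is due to
Z\'u\~niga-Galindo \cite{Zu}. The choice of weights in Section 4.1
follows the first steps of Arnold's classification of simple
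singularities \cite{Ar}; for plane curves the same cases occur in
\cite[(2.8)]{SV}.

\section{The tools for our bounds}

\noindent\textbf{(2.1)} A \emph{germ} is a convergent power series
over $K$ in $x=(x_1,\ldots,x_n)$. An assertion holds \emph{for small
$U$} if there is a neighbourhood of $0 \in K^n$ such that it holds
for every compact open subset $U$ of this neighbourhood. We do not
require that $0 \in U$.

We remove the trivial pole from the zeta function by putting
\[
D(f,U)=(1-q^{-1}t)\int_U \chi(\ac f)\,|f|^s\,|dx|
=\sum_{j} c_j(f,U)\,t^j .
\]
Poles always refer to the variable $s$. The Jacobian of an analytic
change of coordinates at $0$ has constant absolute value near $0$. We
may thus change coordinates freely when we study the poles of
$D(f,U)$ for small $U$.

\para{(2.2)} Apart from basic $p$-adic calculus, we use two classical
theorems.

\vspace{0.2cm}
\noindent\textsc{Hironaka's Theorem} (\cite{Hi}; see \cite{DD} for
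the $p$-adic analytic setting). \textsl{Let $F$ be a non-zero germ.
There are a compact open neighbourhood $X$ of $0$, a compact
$n$-dimensional $K$-analytic manifold $Y$ and an analytic map
$h:Y \to X$, bianalytic above $X \setminus F^{-1}\{0\}$, such that
every point of $Y$ is the centre of a chart in which $F \circ h$ and
the Jacobian of $h$ are units times monomials.}

\vspace{0.2cm}
\noindent\textsc{Igusa's Theorem} (\cite{Ig1}, \cite[Section
8.2]{Ig2}). \textsl{Let $f$ be a non-zero germ. There is a finite
list of pairs $(N_k,\nu_k)$ of positive integers such that
$D(f,U)\prod_k(1-q^{-\nu_k}t^{N_k})$ is a Laurent polynomial in $t$
for small $U$.}

\vspace{0.2cm}
The coefficients of $D(f,U)$ are given by
\[
c_j(f,U)=\int_U \varphi_j(f(x))\,|dx|, \qquad
\varphi_j(z)=\begin{cases}
\chi(\ac z) & \text{if } \ord z=j,\\
-q^{-1}\chi(\ac z) & \text{if } \ord z=j-1,\\
0 & \text{otherwise.}
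\end{cases}
\]
Since $\varphi_j$ is locally constant, they lie in the field
$\overline{\mathbb{Q}} \subset \mathbb{C}$ of algebraic numbers. Fix
an extension $v$ of the $p$-adic valuation to
$\overline{\mathbb{Q}}$, scaled so that $v(q)=1$.

\para{(2.3) Lemma.} \textsl{Let $f$ and $U$ be as in Igusa's theorem.
If there are real numbers $\lambda$ and $C$ such that
$v(c_j(f,U)) \geq -\lambda j-C$ for all $j$, then every pole of
$D(f,U)$ has real part at least $-\lambda$.}

\pf Write $D(f,U)=F(t)/G(t)$ with coprime
$F,G \in \overline{\mathbb{Q}}[t]$. Let $s_0$ be a pole and put
$\tau=q^{-s_0}$. Then $G(\tau)=0$, and $\tau^{N_k}=q^{\nu_k}$ for
some $k$. Hence $v(\tau)=\nu_k/N_k=-\mathrm{Re}(s_0)$. If this number
exceeded $\lambda$, the series $\sum c_j\tau^j$ would converge in the
completion of $\overline{\mathbb{Q}}$ for $v$. The identity
$F=G\sum c_jt^j$ would then give $F(\tau)=0$, which is impossible.
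$\qquad\Box$

\para{(2.4) Lemma.} \textsl{Let $g$ be a power series over $R$ in $m$
variables which converges on $R^m$. Let $e \geq e_0$, and let
$V \subset R^m$ be a union of cosets of $(P^e)^m$.}

\textsl{(a) We have $v(c_j(g,V)) \geq -mj/2-(m+2)e$ for all
$j \geq 0$.}

\textsl{(b) If the gradient of $g$ is non-zero modulo $P^e$ at every
point of $V$, then $c_j(g,V)=0$ for $j \geq 4e$.}

\pf The function $\varphi_j$ is supported in $P^{j-1}$, has integral
zero, and is constant on the cosets of $P^{j+e_0}$. Its mean over a
coset of $P^r$ is therefore zero if $r<j$. If $j \leq r \leq \infty$,
where $P^{\infty}=\{0\}$, this mean is an average of $q^b$ values of
$\varphi_j$ with $0 \leq b \leq e_0$. So the mean always has
valuation at least $-e_0-1 \geq -2e$.

Put $k=e+\lfloor j/2 \rfloor$, so that $2k \geq j+e_0$, and split $V$
into cosets $a+(P^k)^m$. On such a coset,
\[
g(x) \equiv g(a)+\nabla g(a)\cdot(x-a) \quad \bmod P^{2k}.
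\]
We may thus replace $g$ by the right hand side in $\varphi_j(g)$. The
values of this affine function are uniformly distributed on
$g(a)+P^r$, where $r=k+\min_i \ord \partial_ig(a)$. Hence the coset
contributes to $c_j(g,V)$ the mean of $\varphi_j$ over $g(a)+P^r$,
multiplied by $q^{-mk}$. This proves (a). In (b) we have
$r<k+e \leq j$, so every contribution is zero. $\qquad\Box$

\para{(2.5)} Let $f$ be a non-zero germ. We call a function $\Phi$ on
$U$ \emph{radial} if it is locally constant and $\Phi(x)$ depends
only on $|x_1|,\ldots,|x_n|$, $|f(x)|$ and $\chi(\ac f(x))$. For
$b \in K$, let $S_i(\Phi,b)$ be the integral of $\Phi$ over the slice
$U \cap \{x_i=b\}$, with respect to the other $n-1$ coordinates. It
is a locally constant function of $b$. The point of the next lemma is
that $e_1$ does not depend on $\Phi$.

\vspace{0.2cm}
\noindent\textbf{Lemma.} \textsl{For small $U$ there is an integer
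$e_1=e_1(U) \geq 1$ such that $S_i(\Phi,\gamma b)=S_i(\Phi,b)$ for
every radial $\Phi$ on $U$, all $i$ and $b$, and every
$\gamma \in 1+P^{e_1}$.}

\pf We may fix $i$. Apply Hironaka's theorem to $F=x_1\cdots x_nf$,
and take a chart $y$ centred at a point of $h^{-1}\{0\}$ as in that
theorem. The factors $x_k \circ h$ and $f \circ h$ of $F \circ h$ are
also units times monomials. Because $x_i \circ h$ vanishes at the
centre, we can number the $y_k$ so that
\[
x_i \circ h=\varepsilon\, y_1^{M}y_2^{M_2}\cdots y_n^{M_n}
\qquad\text{with } M \geq 1 \text{ and } \varepsilon(0) \neq 0.
\]
Replacing $y_1$ by $y_1(\varepsilon/\varepsilon(0))^{1/M}$, we make
$\varepsilon$ constant. Now shrink the chart to a polydisc on which
$|\eta|$ and $\chi(\ac \eta)$ are constant for each of the other
units $\eta$, including the one in the Jacobian. For
$u \in 1+P^{e_0}$, the substitution $y_1 \mapsto uy_1$ then preserves
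the measure $|h^*dx|$ and the functions $|x_k \circ h|$,
$|f \circ h|$ and $\chi(\ac f \circ h)$. It multiplies $x_i \circ h$
by $u^M$.

Finitely many such polydiscs $V_1,\ldots,V_r$ cover $h^{-1}\{0\}$.
Since $Y$ is compact, they cover $h^{-1}(U)$ for small $U$. Partition
$h^{-1}(U)$ into compact open sets $W_a \subset V_a$. For a locally
constant function $\psi$ on $K$ we have
\[
\int_K \psi(b)S_i(\Phi,b)\,|db|
=\sum_{a=1}^r \int_{W_a}\psi(x_i \circ h)\,(\Phi \circ h)\,|h^*dx|.
\]
Being compact and open, $W_a$ is stable under $y_1 \mapsto uy_1$ for
all $u$ in an open subgroup of $1+P^{e_0}$. For these $u$, the $a$th
term does not change when $\psi(b)$ is replaced by $\psi(u^Mb)$. The
powers $u^M$ again form an open subgroup. Choose $e_1$ such that
$1+P^{e_1}$ lies in these $r$ groups of powers; this choice does not
involve $\Phi$. The measure $S_i(\Phi,b)|db|$ is then invariant under
$1+P^{e_1}$, and so is its continuous density. $\qquad\Box$

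\section{The bounds given by weights}

\noindent\textbf{(3.1)} Let $w=(w_1,\ldots,w_n)$ be a tuple of
positive rational numbers, and put
$\sigma=\sigma(w)=w_1+\cdots+w_n$. The weight of a monomial
$x^{\alpha}$ is $\sum w_i\alpha_i$. We call $w$ \emph{admissible} for
a germ $f$ if every monomial of $f$ has weight at least $1$. The part
of $f$ of weight $1$ is a polynomial $f_w$, which may be zero.

In this section $n \geq 2$, $f \neq 0$ and $w$ is admissible for $f$.
Multiplying $f$ by a power of $\pi$ does not affect the poles, so we
assume that $f_w$ has coefficients in $R$. Choose
$d \in \mathbb{Z}_{>0}$ such that all $d_i=dw_i$ are integers, and
put
\[
\delta(x)=(\pi^{d_1}x_1,\ldots,\pi^{d_n}x_n), \qquad
A=R^n \setminus \delta(R^n), \qquad
f_l=\pi^{-dl}\,f \circ \delta^l .
\]
Passing from $f_l$ to $f_{l+1}$ leaves $f_w$ unchanged and multiplies
every other term by a positive power of $\pi$. So there is an
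$l_0 \geq 0$ such that, for $l \geq l_0$, the series $f_l$ converges
on $R^n$, has coefficients in $R$, and is congruent to $f_w$ modulo
$P^{l-l_0}$.

Let $U \subset \delta^{l_0}(R^n)$ be compact and open, and put
$U_l=A \cap \delta^{-l}(U)$. The shells $\delta^l(U_l)$,
$l \geq l_0$, form a partition of $U \setminus \{0\}$. Rescaling each
of them, we find the identity of power series
\begin{equation}\label{shells}
D(f,U)=\sum_{l \geq l_0} q^{-\sigma dl}\,t^{dl}\,D(f_l,U_l).
\end{equation}
For large $l$ we have $U_l=A$ if $0 \in U$, and $U_l=\emptyset$
otherwise. In particular, there are only finitely many different sets
$U_l$.

\para{(3.2) Proposition.} \textsl{For small $U$, every pole of
$D(f,U)$ has real part at least $-\lambda$, where
$\lambda=\max\{\sigma,(n-1)/2\}$.}

\pf Partition $A$ into $A_1,\ldots,A_n$, where $x \in A_i$ if $i$ is
the first index with $\ord x_i<d_i$. Let $e_1$ be as in Lemma 2.5.
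Choose $e \geq \max\{e_0,e_1+d_1,\ldots,e_1+d_n\}$ such that each of
the finitely many sets $U_l \cap A_i$ is a union of cosets of
$(P^e)^n$.

Fix $i$, $l \geq l_0$ and $j \geq 0$. For $b \in R$, let $S(b)$ be
the integral of $\varphi_j(f_l)$ over the slice $x_i=b$ of
$U_l \cap A_i$. Lemma 2.4(a), applied to $f_l|_{x_i=b}$ with $m=n-1$,
gives
\[
v(S(b)) \geq -(n-1)j/2-(n+1)e.
\]
Let $\Phi$ be the function on $U$ which equals $\varphi_{j+dl}(f)$ on
$U \cap \delta^l(A_i)$ and zero elsewhere. It is radial, and $S(b)$
equals $S_i(\Phi,\pi^{ld_i}b)$ up to a factor independent of $b$. By
Lemma 2.5, $S$ is invariant under multiplication of $b$ by
$1+P^{e_1}$. Moreover $S$ vanishes on $P^{d_i}$. Hence $S$ is
constant on the cosets of $P^e$, and
\[
c_j(f_l,U_l \cap A_i)=\int_R S(b)\,|db|=q^{-e}\sum_{b \in R/P^e}S(b).
\]
Summing over $i$, we obtain
$v(c_j(f_l,U_l)) \geq -(n-1)j/2-(n+2)e$, with $e$ independent of $j$
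and $l$.

By (\ref{shells}), $c_j(f,U)$ is the sum of the numbers
$q^{-\sigma dl}c_{j-dl}(f_l,U_l)$ with $l_0 \leq l \leq j/d$. Each of
them has valuation at least
\[
-\sigma dl-\frac{n-1}{2}(j-dl)-(n+2)e \;\geq\; -\lambda j-(n+2)e.
\]
Now apply Lemma 2.3. $\qquad\Box$

\para{(3.3) Proposition.} \textsl{If $f_w$ has no critical point in
$K^n \setminus \{0\}$, then for small $U$ every pole of $D(f,U)$ has
real part $-\sigma$.}

\pf By compactness there is an $e \geq \max\{e_0,d_1,\ldots,d_n\}$
such that the gradient of $f_w$ is non-zero modulo $P^e$ everywhere
on $A$. Increase $l_0$ so that $f_l \equiv f_w \bmod P^{5e}$ for
$l \geq l_0$. For these $l$ we have $D(f_l,A)=D(f_w,A)$. Indeed, the
coefficients with $j \geq 4e$ vanish by Lemma 2.4(b), and
$\varphi_j(f_l)=\varphi_j(f_w)$ for $j<4e$. The same lemma, with a
larger $e$ if necessary, shows that every $D(f_l,U_l)$ is a
polynomial in $t$. These polynomials are independent of $l$ for large
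$l$. By (\ref{shells}), $(1-q^{-\sigma d}t^d)D(f,U)$ is thus a
polynomial. $\qquad\Box$

\section{Determination of the poles below $-(n-1)/2$}

\noindent\textbf{(4.0) Theorem.} \textsl{Let $n \geq 2$.}

\textsl{(a) Every element of $\mathcal{P}_{n,\chi}^K$ below
$-(n-1)/2$ equals $-(n-1)/2-1/i$ for some $i \in \mathbb{Z}_{>1}$.
All these numbers belong to $\mathcal{P}_n^K$.}

\textsl{(b) Let $f$ be a non-zero germ, and consider $Z_{f,\chi}(s)$
on the sufficiently small compact open neighbourhoods of $0$. Apart
from $-1$, at most one number in $]-\infty,-(n-1)/2]$ occurs as the
real part of a pole.}

\textsl{(c) If moreover $\mult(f) \geq 4$ and $n=2$, or
$\mult(f) \geq 3$ and $n \geq 3$, then no pole has real part in
$]-\infty,-(n-1)/2[ \setminus \{-1\}$.}

\subsection{Choice of the weights}

\noindent\textbf{(4.1.1)} The \emph{excess} of $w$ is the number
$\sigma(w)-(n-1)/2$. We say that a germ $f$ is
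\begin{itemize}
\item of \emph{type I} if, in suitable coordinates, it has for every
$\varepsilon>0$ an admissible $w$ of excess at most $\varepsilon$;
\item of \emph{type II} if, in suitable coordinates, it has an
admissible $w$ of excess $1/i$, with $i \in \mathbb{Z}_{>1}$, such
that $f_w$ has no critical point in $K^n \setminus \{0\}$.
\end{itemize}

\para{(4.1.2) Lemma.} \textsl{Every germ $f$ of multiplicity at least
$2$ in $n \geq 1$ variables, the zero germ included, is of type I or
II. The germs in Theorem 4.0(c) are of type I.}

\pf We use induction on $n$. For $n=1$, the zero germ is of type I,
and a germ of multiplicity $i$ is of type II with $w_1=1/i$. Let
$n \geq 2$.

\vspace{0.2cm}
(a) \textsl{Multiplicity at least $2n/(n-1)$.} The weights
$w_1=\cdots=w_n=(n-1)/(2n)$ are admissible and have excess $0$. This
proves the last assertion. It leaves only multiplicity $2$, and
multiplicity $3$ with $n=2$.

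\vspace{0.2cm}
(b) \textsl{Multiplicity $2$.} Write $x=(x',z)$. After a linear
change of coordinates, $z^2$ has a coefficient $a \neq 0$ in $f$.
Solve $\partial f/\partial z=0$ for $z$ by the implicit function
theorem, and translate $z$ by the solution. Then $f=g(x')+z^2u(x',z)$
with $u(0)=a$ and $\mult(g) \geq 2$. With $z(u/a)^{1/2}$ as the new
last coordinate, $f$ becomes $g(x')+az^2$. Apply the induction
hypothesis to $g$ and give $z$ the weight $1/2$. This preserves the
excess and the condition on critical points, so $f$ has the type of
$g$.

\vspace{0.2cm}
(c) \textsl{Curves of multiplicity $3$.} Call the variables $x$ and
$y$. If the cubic part of $f$ has no repeated factor, then $f$ is of
type II with $w=(1/3,1/3)$ and excess $1/6$. Otherwise the repeated
linear factor is unique, hence defined over $K$. A linear change then
makes the cubic part $xy^2$ or $ay^3$, with $a \in K^{\times}$.

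Suppose that it is $xy^2$. The germ
$G(x,u)=x^{-2}(\partial f/\partial y)(x,xu)$ satisfies $G(0,u)=2u$,
so $G=0$ has an analytic solution $u(x)$ with $u(0)=0$. Substituting
$y+xu(x)$ for $y$ keeps the cubic part and removes all terms that are
linear in $y$. Thus
\[
f=g(x)+xy^2+y^2r(x,y), \qquad \mult(g) \geq 4, \quad \mult(r) \geq 2.
\]
For every integer $m$ with $4 \leq m \leq \mult(g)$, the weights
$w=(1/m,(m-1)/(2m))$ are admissible and have excess $1/(2m)$, and the
terms of $y^2r$ have weight larger than $1$. If $g=0$, then $f$ is of
type I. If $g \neq 0$, take $m=\mult(g)$. Then $f_w=xy^2+bx^m$ with
$b \neq 0$, and $f$ is of type II.

Suppose that the cubic part is $ay^3$. Take $w_2=1/3$, so that the
excess is $w_1-1/6$. With the exception of
\[
x^4, \qquad x^3y, \qquad x^5,
\]
all monomials of degree at least $4$ have weight at least $1$ if
$w_1=1/6$, and larger than $1$ if $w_1>1/6$. If none of the three
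occurs in $f$, then $f$ is of type I. Otherwise take the first one
that occurs, and put $w_1=1/4$, $2/9$ or $1/5$ respectively. As these
values decrease, $w$ is admissible and $f_w$ is $ay^3+bx^4$,
$ay^3+bx^3y$ or $ay^3+bx^5$, with $b \neq 0$. So $f$ is of type II,
with excess $1/12$, $1/18$ or $1/30$. $\qquad\Box$

\subsection{Proof of the theorem}

\noindent\textbf{(4.2.1)} \textsl{Germs.} Let $f$ be a non-zero germ
and let $U$ be small. If $f(0) \neq 0$, then $D(f,U)$ has no poles.
The same holds if $\mult(f)=1$: take $f$ as a coordinate and apply
Lemma 2.4(b). In the other cases we use Lemma 4.1.2.

If $f$ is of type II, all poles of $D(f,U)$ have real part
$-(n-1)/2-1/i$ by Proposition 3.3, with $i$ independent of $U$.

If $f$ is of type I, choose $\varepsilon>0$ such that none of the
finitely many quotients $\nu_k/N_k$ in Igusa's theorem lies in
$](n-1)/2,(n-1)/2+\varepsilon]$. Apply Proposition 3.2 with an
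admissible $w$ of excess at most $\varepsilon$. It follows that all
poles of $D(f,U)$ have real part at least $-(n-1)/2$.

A pole of the zeta function on $U$ is a pole of $D(f,U)$ unless its
real part is $-1$. This proves (b) and (c).

\para{(4.2.2)} \textsl{Arbitrary functions.} Let $f$ be $K$-analytic
on a compact open set $X \subset K^n$. Apply (4.2.1) at each point of
$X$; near a point where the germ is zero, the integral vanishes. By
compactness, $X$ is a finite disjoint union of compact open sets $U$,
each contained in one of the resulting neighbourhoods. Then $D(f,X)$
is the sum of the $D(f,U)$. So if a pole of $Z_{f,\chi}(s)$ has real
part below $-(n-1)/2$, this real part is $-(n-1)/2-1/i$ or $-1$. The
second possibility arises only for $n=2$, and then $-1=-1/2-1/2$.
This proves the first assertion of (a).

\para{(4.2.3)} \textsl{All values occur.} Let $\chi$ be trivial and
$i \geq 2$. For a non-zero polynomial $g$ over $R$ in $n$ variables,
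write $D_g(s)=D(g,R^n)$. We construct, for every $n \geq 1$, a $g$
such that $-(n-1)/2-1/i$ is a pole of $D_g$, and hence of $Z_g$.

For $n=1$ take $g=x^i$, for which
$Z_g(s)=(1-q^{-1})/(1-q^{-1}t^i)$. For $n=2$ and $i=2$ take $g=xy$,
for which $Z_g(s)=\rho^2$, where
\[
\rho=\int_R|y|^s\,|dy|=\frac{1-q^{-1}}{1-q^{-1}t}.
\]
For $n=2$ and $i \geq 3$ take $g=x^2+y^i$ and $w=(1/2,1/i)$. Then
(\ref{shells}) holds with $l_0=0$ and gives
\[
Z_g(s)=\frac{1}{1-q^{-\sigma d}t^d}\int_A|g|^s\,|dx\,dy|.
\]
The integral is a non-zero power series in $t$ with non-negative
coefficients. It converges for $|t|<q$, because $D(g,A)$ is a
polynomial by Lemma 2.4(b). It is therefore positive at
$t=q^{\sigma}<q$, and $-\sigma=-1/2-1/i$ is a pole of $Z_g$ and of
$D_g$.

Finally we pass from $n$ to $n+2$ by adding the product $xy$ of two
new variables. Let $z \in R$ have order $m<\infty$. The integral
$\int_R|xy+z|^s|dy|$ equals $\rho|x|^s$ if $\ord x \leq m$, and $t^m$
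otherwise. Hence
\begin{align*}
\int_{R^2}|xy+z|^s\,|dx\,dy|
&=\rho(1-q^{-1})\sum_{k=0}^m(q^{-1}t)^k+q^{-m-1}t^m\\
&=\rho^2+q^{-1}(1-t\rho^2)\,|z|^{s+1}.
\end{align*}
We have $1-t\rho^2=(1-t)(1-q^{-2}t)/(1-q^{-1}t)^2$. Substituting $g$
for $z$ and integrating over $R^n$, we get
\[
D_{g+xy}(s)=\frac{(1-q^{-1})^2+q^{-1}(1-t)\,D_g(s+1)}{1-q^{-1}t}.
\]
So if $s_0<0$ is a pole of $D_g$, then $s_0-1$ is a pole of
$D_{g+xy}$. This completes the proof of Theorem 4.0. $\qquad\Box$

\end{document}
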